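# Quantized scalar fields of arbitrary mass in the spacetime of a charged dilatonic black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact Hartle–Hawking stress-energy tensor of a scalar field of any mass $m$ in the geometry of a charged dilatonic black hole with any dilaton coupling $a$. The known Schwinger–DeWitt tensor is proved to be the first term of an expansion whose remainder is bounded uniformly in the charge and the radius. We also find the tensor that replaces it near extremality, where that expansion fails. On the event horizon all components are expressed exactly by single sums. For $a>0$ and horizon area $4\pi B_+^2\to0$, the tangential pressure diverges as $B_+^{-4}\ln(1/m^2B_+^2)$, and not as $m^{-2}B_+^{-6}$. This holds for every curvature coupling above a sharp stability threshold. For minimal coupling the near-extremal horizon energy density is obtained in closed form, and its large-mass expansion is carried to order $m^{-4}$.

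## I. Introduction

Whether a black hole may be treated as a classical background depends on the size of the renormalized stress-energy tensor $\langle T_a^b\rangle$ of the fields around it. For a scalar field obeying

$$(\Box-\xi R-m^2)\phi=0, \tag{1}$$

the main analytical tool is the Schwinger–DeWitt expansion in $m^{-2}$ [1]. Its first term was applied to black holes by Frolov and Zel'nikov [2] and by Anderson, Hiscock and Samuel [3]. In the Schwarzschild and Reissner–Nordström geometries the second term is also known [4,5], and the full tensor has been computed numerically [3,6].

On the event horizon only the lowest Euclidean frequencies contribute, as Candelas observed [7]. Ottewill and Taylor used this for massless fields on the Schwarzschild horizon threaded by a cosmic string [8]. Breen and Ottewill [9] derived horizon formulas for any mass and coupling, in spacetimes of constant scalar curvature whose area radius satisfies $|g_{tt}g_{rr}|=1$. Tomimatsu and Koyama [10] examined the mass dependence of $\langle\phi^2\rangle$ on the Reissner–Nordström horizon.

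The charged dilatonic black holes [11,12] lie outside this class, and much less is known about them. Shiraishi [13] found the horizon value of $\langle\phi^2\rangle$ for a massless minimally coupled field. Loranz and Hiscock [14] studied a two-dimensional reduction. To our knowledge, the best result for the four-dimensional tensor is still that of Matyjasek [15], who constructed its $m^{-2}$ term for all $a$ and $\xi$. That approximation carries no error bound, and its author notes that for $a>0$ it fails near extremality, however heavy the field. He also suggested that the tensor of a massless field diverges at the extremal horizon.

In this article we work with the exact tensor. We assume only that

$$\xi>\xi_c=-\frac{(1+a^2)^2}{8a^2},$$

with $\xi_c=-\infty$ for $a=0$. This includes every $\xi>-1/2$. For $\xi<\xi_c$ a field of any mass turns out to be unstable near extremality. The results are as follows.

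1. The estimates (14) and (15) together cover all masses, all nonextremal charges and all $r\ge r_+$. The first justifies the tensor of [15], and all its higher corrections, with a uniform error bound. The second applies where the first does not.
2. Equations (24) and (25) give the whole tensor on the horizon, without approximation, for all $m$, $\xi$, $a$ and $Q$.
3. Equation (29) gives its extremal asymptotics, including the constant term. It proves that the horizon value diverges in the extremal limit, as suggested in [15], for massive as well as massless fields.
4. For $\xi=0$, equations (30)–(32) give the horizon energy density explicitly in both mass regimes.

## II. The geometry

Put $\beta=2a^2/(1+a^2)$. The Euclidean line element is

$$ds^2=A\,dt^2+\frac{dr^2}{A}+B^2d\Omega^2,\qquad A=\Big(1-\frac{r_+}{r}\Big)\Big(1-\frac{r_-}{r}\Big)^{1-\beta},\qquad B^2=r^2\Big(1-\frac{r_-}{r}\Big)^{\beta}. \tag{2}$$

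Here $0\le r_-<r_+$, $2M=r_++(1-\beta)r_-$ and $Q^2=r_+r_-/(1+a^2)$. Define

$$\varepsilon=1-\frac{r_-}{r_+},\qquad B_+^2=r_+^2\varepsilon^\beta,\qquad \kappa=\frac{r_+-r_-}{2B_+^2},\qquad x=\frac{r-r_+}{r_+-r_-}=\sinh^2\frac y2. \tag{3}$$

When $\chi=\kappa t$ has period $2\pi$, (2) is a smooth complete metric on $\mathbb R^2\times S^2$. With $D=x(1+x)$ it reads

$$ds^2=B^2\big(\mathcal N^2d\chi^2+dy^2+d\Omega^2\big),\qquad dy^2=\frac{dx^2}{D},\qquad \mathcal N=\frac{\sinh y}{w},$$

$$w=\frac{B^2}{B_+^2}=(1+x)^\beta(1+\varepsilon x)^{2-\beta}. \tag{4}$$

The volume element is $2B_+^2B^2\,dx\,d\chi\,d\Omega$. After division by $B_+^2$ the metric remains smooth at $\varepsilon=0$, where it describes a non-asymptotically flat black hole of the kind found in [16]. By the extremal limit we mean $\varepsilon\to0$ at fixed $M$ and $m$.

The curvature scalar is

$$R=\frac{\rho}{B^2},\qquad \rho=2a^2\zeta^2X,\qquad \zeta=\frac{Q^2}{r_+r}=\frac{1-\varepsilon}{(1+a^2)(1+\varepsilon x)},\qquad X=\frac{x}{1+x}. \tag{5}$$

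Let $z=Q^2/r_+^2$, $u=1-z$ and $v=2a^2z^2$. On the horizon $R=0$ and

$$R_\theta^\theta=-R_t^t=\frac{z}{B_+^2},\qquad \Box R=\frac{v}{B_+^4},\qquad B_+^4[a_2]=\frac{1-2u+4u^2}{45}+\frac{(1-5\xi)v}{30}, \tag{6}$$

where $[a_k]$ is the coincidence limit of the $k$-th DeWitt coefficient.

**Stability.** Let $P=-\Box+\xi R$. For compactly supported $f$, the identity $\int f^2dx=-2\int xff_x\,dx$ gives Hardy's inequality $\int f^2dx\le4\int Df_x^2\,dx$. Hence $-\Box\ge1/(4B^2)$. By (5), $0\le\rho\le1/(4|\xi_c|)$. Thus $P\ge\min\{1,1-\xi/\xi_c\}(-\Box)$, and

$$\int\big(|\nabla f|^2+B^{-2}f^2\big)\sqrt g\,d^4x\le C\langle f,Pf\rangle. \tag{7}$$

Throughout, constants $C$ depend only on $a$, $\xi$ and the order of an expansion. They never depend on $M$, $Q$, $m$ or $r$.

The threshold cannot be lowered. The constant in Hardy's inequality is optimal, so for $\xi<\xi_c$ some $h\in C_0^\infty(0,\infty)$ satisfies $\int x^2h'^2<(\xi/4\xi_c)\int h^2$. Take $f=h(x/x_0)$ with $x_0$ large, and then let $\varepsilon\to0$. On the support of $f$ we have $m^2B^2\to0$ and $\rho\to X/(4|\xi_c|)$, so eventually $\langle f,(P+m^2)f\rangle<0$. This is a static configuration of negative energy, and the Lorentzian equation (1) then has exponentially growing solutions.

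**The local length scale.** Define

$$\ell=B\min\Big\{1,\frac{1+x}{w}\Big\}=\min\Big\{B,\ \frac{r-r_-}{2\kappa B}\Big\}. \tag{8}$$

It equals $B_+$ on the horizon and tends to $1/2\kappa$ at infinity. For $a\le1$ one has $Br_+/r\le\ell\le B$.

Each point $p$ is the centre of a coordinate cube $\mathcal U$ of fixed size with two properties. First, the components of $g/\ell(p)^2$ and of its inverse are bounded by constants $C$, together with their derivatives of each order. Second,

$$\|f\|^2_{L^2(\mathcal U)}\le C\,\ell(p)^2\,\langle f,Pf\rangle. \tag{9}$$

For $y(p)\le1$ both follow from (7) and the smooth dependence of $g/B_+^2$ on $\varepsilon\in[0,1]$.

For $y(p)\ge1$, note that $|\partial_y^k(\varepsilon x)|\le1+\varepsilon x$. All $y$-derivatives of $\ln B$ and $\ln\mathcal N$ are therefore uniformly bounded on $y\ge1/2$. The $\chi$-circle has radius $B\mathcal N\ge2\ell\tanh\frac12$. Rescale $y$, $\chi$ and normal coordinates on $S^2$ so that $g/\ell^2$ is the unit matrix at $p$. The unit cube is then embedded and has the first property.

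To obtain (9), fix $\chi$ and consider the shell $|y-y(p)|<1/2$ with metric $dy^2+d\Omega^2$. The slice of $\mathcal U$ has volume at most $C(\ell/B)^3$ in it. By Hölder's inequality and the embedding $H^1\subset L^6$, the integral of $f^2$ over the slice is at most $C(\ell/B)^2\|f\|^2_{H^1(\text{shell})}$. Since $B$ and $\mathcal N$ vary by bounded factors across the shell, integration over $\chi$ and (7) give (9).

## III. The renormalized stress-energy tensor

### A. Proper-time representation

Let $K(s;p,p')$ be the kernel of $e^{-sP}$. The Hartle–Hawking Green function is $G=\int_0^\infty e^{-m^2s}K\,ds$. With brackets denoting coincidence limits, set

$$t_{ab}(s)=[K_{;ab'}]-\xi[K]_{;ab}+\big(\xi-\tfrac14\big)g_{ab}\Box[K]+\xi R_{ab}[K]. \tag{10}$$

On a closed manifold the variation of $\mathrm{Tr}\,e^{-sP}$ is $s\int t^{ab}\delta g_{ab}\sqrt g\,d^4x$. The small-$s$ expansion is local, so in any geometry

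$$t_{ab}\sim\frac1{16\pi^2}\sum_{k\ge0}s^{k-3}\tau^{(k)}_{ab},\qquad \tau^{(k)ab}=\frac1{\sqrt g}\frac{\delta}{\delta g_{ab}}\int[a_k]\sqrt g\,d^4x. \tag{11}$$

Renormalization removes the terms $k=0,1,2$:

$$\langle T_{ab}\rangle=\int_0^\infty ds\,e^{-m^2s}\Big(t_{ab}(s)-\frac1{16\pi^2}\sum_{k=0}^2s^{k-3}\tau^{(k)}_{ab}\Big). \tag{12}$$

This is the standard prescription underlying [15], with the full heat kernel retained. It agrees with Hadamard point splitting up to the usual local terms [17]. For a massless field one fixes a renormalization scale $m_0$ and defines

$$\langle T_{ab}\rangle_{m=0}=\lim_{m\to0}\Big(\langle T_{ab}\rangle-\frac{\tau^{(2)}_{ab}}{16\pi^2}\ln\frac{m^2}{m_0^2}\Big). \tag{13}$$

The limit exists by (17) below. The tensor is diagonal, and its mixed components equal their Lorentzian counterparts.

### B. General case

*For every nonextremal charge, every $r\ge r_+$ and every $N\ge3$,*

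$$\Big|\langle T_a^b\rangle-\frac1{16\pi^2}\sum_{k=3}^N\frac{(k-3)!}{m^{2k-4}}\,\tau_a^{(k)b}\Big|\le\frac{C}{\ell^4(m\ell)^{2N-2}}\qquad(m\ell\ge1), \tag{14}$$

$$\Big|\langle T_a^b\rangle-\frac{\ln(m^2\ell^2)}{16\pi^2}\,\tau_a^{(2)b}\Big|\le\frac{C}{\ell^4}\qquad(m\ell\le1). \tag{15}$$

*For the massless field (15) holds everywhere, with $m_0$ in place of $m$.*

The term $k=3$ in (14) is the tensor of [15]. Its error is therefore at most $Cm^{-4}\ell^{-8}$.

To prove these estimates at a point $p$, choose units with $\ell(p)=1$. In Appendix A we show that $|\tau^{(k)}|\le C$ and

$$\Big|t(s)-\frac1{16\pi^2}\sum_{k=0}^Ns^{k-3}\tau^{(k)}\Big|\le Cs^{N-2}\qquad(s\le1,\ N\ge2), \tag{16}$$

$$\int_1^\infty|t(s)|\,ds\le C. \tag{17}$$

The difference in (14) is the Laplace transform of the difference in (16). For $m\ge1$ the range $s\le1$ contributes at most $Cm^{2-2N}$, and the range $s\ge1$ at most $Ce^{-m^2}$. This proves (14).

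For $m\le1$, use (16) with $N=2$ on $s\le1$, and (17) on $s\ge1$. Every contribution to (12) is then bounded except

$$-\frac{\tau^{(2)}}{16\pi^2}\int_1^\infty e^{-m^2s}\frac{ds}{s}=\frac{\tau^{(2)}}{16\pi^2}\ln m^2+O(1).$$

This proves (15), and the massless case follows from (13).

The tensor $\tau^{(2)}$ has a compact form. Put $\eta=\xi-1/6$. Up to the Euler density and a divergence, $[a_2]=C_{abcd}C^{abcd}/120+\eta^2R^2/2$. The Weyl term can be varied in the product metric $g/B^2$. There $C_{abcd}C^{abcd}=\frac43(\mathcal K+1)^2$, where

$$\mathcal K=-\ddot{\mathcal N}/\mathcal N=3(1+X)(1-\zeta)-6X(1-\zeta)^2-\rho-1 \tag{18}$$

and a dot denotes $d/dy$. Varying the two-dimensional metric gives the first two components, and tracelessness gives the angular ones:

$$\tau_a^{(2)b}=\frac{1}{90B^4}\,\mathrm{diag}\Big[-k_1,\,-k_2,\,\frac{k_1+k_2}2,\,\frac{k_1+k_2}2\Big]+\eta^2\Big(\nabla_a\nabla^bR-\delta_a^b\Box R-RR_a^b+\tfrac14\delta_a^bR^2\Big), \tag{19}$$

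$$k_1=\ddot{\mathcal K}+\tfrac12(\mathcal K^2-1),\qquad k_2=\dot{\mathcal N}\dot{\mathcal K}/\mathcal N+\tfrac12(\mathcal K^2-1).$$

On the horizon $\mathcal K=3u-1$ and $d\mathcal K/dx=6u-9u^2-5v/2$. Hence $k_1=k_2=-5v/4$, and

$$B_+^4\tau_t^{(2)t}=\frac v6\,\xi(1-3\xi),\qquad B_+^4\tau_\theta^{(2)\theta}=-v\Big(\eta^2+\frac1{72}\Big). \tag{20}$$

### C. The exact tensor on the event horizon

Write

$$\mu=mB_+,\qquad L=\ln\mu^2,\qquad E=l(l+1)+\mu^2.$$

For modes $e^{in\chi}P_l(\cos\theta)\varphi(x)$, equation (1) becomes

$$(D\varphi')'=\Big(\frac{n^2}{4D}+V\Big)\varphi,\qquad V=l(l+1)+\mu^2w+\xi\rho+n^2\,\frac{w^2-1}{4D}. \tag{21}$$

Let $\varphi_{nl}$ be the solution that is square integrable at infinity. Its behaviour as $x\to0$ defines two numbers, $\mathcal M_0(l)$ and $\mathcal M_1(l)$:

$$\varphi_{0l}=-\ln x-2\gamma+\mathcal M_0+o(1),$$

$$\varphi_{1l}=x^{-1/2}\big\{1+(E+u)\,x\,(\ln x+2\gamma-1)+\mathcal M_1x+o(x)\big\}. \tag{22}$$

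Here $\gamma$ is Euler's constant. For a sequence $F_l$ we define

$$\mathrm S[F]=\text{the constant term of }\sum_{l=0}^{\Lambda-1}(2l+1)F_l\ \text{ expanded in powers of }\Lambda\text{ and }\ln\Lambda\text{ as }\Lambda\to\infty. \tag{23}$$

The sums needed below exist: after subtraction of the elementary terms (C3), their summands are $O(l^{-3})$.

*For every $m>0$ and every nonextremal charge, $\langle T_r^r\rangle=\langle T_t^t\rangle$ on the horizon, and*

$$16\pi^2B_+^4\langle T_t^t\rangle=\big(\xi-\tfrac12\big)\mathcal B+\xi(\mathcal C-z\mathcal A),$$

$$16\pi^2B_+^4\langle T_\theta^\theta\rangle=2\xi\mathcal B+\big(2\xi-\tfrac12\big)\mathcal C+\big(\xi z-\tfrac12\mu^2\big)\mathcal A+\tfrac12B_+^4[a_2], \tag{24}$$

*where*

$$\begin{aligned}
\mathcal A&=\mathrm S[\mathcal M_0]+\mu^2(1-L)+\frac{2u-1}{6},\\
\mathcal B&=\mathrm S[E\mathcal M_0]+\mu^4\Big(\frac34-\frac L2\Big)+\mu^2\Big(\frac{zL}3-\frac12\Big)-\frac{\xi vL}{6}+\frac{29}{360}-\frac u{45}-\frac{u^2}{10}-\frac v{15},\\
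\mathcal C&=\mathrm S[\mathcal M_1]-\mu^4\Big(\frac34-\frac L2\Big)-\mu^2\Big(\frac{zL}3+u-\frac12\Big)+\frac{(1-4\xi)vL}{12}-\frac{29}{360}+\frac{47u}{90}-\frac{11u^2}{15}-\frac v{10}.
\end{aligned} \tag{25}$$

The derivation has three steps.

**Reduction to three scalars.** The Euclidean horizon is a totally geodesic sphere, fixed by rotations in $\chi$. This symmetry gives $\langle T_r^r\rangle=\langle T_t^t\rangle$. Let $i$ label the two directions normal to the sphere, and put

$$\Phi=[K],\qquad \Psi=[\nabla_i\nabla^iK],\qquad Z=[\nabla_i\nabla^{i'}K].$$

Since $\Phi$ is constant along the sphere, $\Box\Phi=2(\Psi+Z)$ there. Since $R=0$ on it, the heat equation shows that the tangential trace of $[K_{;ab'}]$ is $\Psi-\partial_s\Phi$. Equation (10) becomes

$$t_t^t=\big(\xi-\tfrac12\big)\Psi+\xi Z-\frac{\xi z}{B_+^2}\Phi,\qquad t_\theta^\theta=2\xi\Psi+\big(2\xi-\tfrac12\big)Z+\frac{\xi z}{B_+^2}\Phi-\tfrac12\partial_s\Phi. \tag{26}$$

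For a function $F(s)$, let $\langle F\rangle$ be its Laplace transform after the negative powers of $s$ have been removed, as in (12). Integration by parts gives $\langle\partial_s\Phi\rangle=m^2\langle\Phi\rangle-[a_2]/16\pi^2$. Thus (24) holds with

$$\mathcal A=16\pi^2B_+^2\langle\Phi\rangle,\qquad \mathcal B=16\pi^2B_+^4\langle\Psi\rangle,\qquad \mathcal C=16\pi^2B_+^4\langle Z\rangle.$$

All three tend to zero as $\mu\to\infty$, because the subtracted functions of $s$ are bounded.

**Comparison with the mode sums.** We use a Pauli–Villars combination [18]. Take four distinct positive masses $m_j$, and let $c_j=\prod_{k\ne j}(m_k^2-m_j^2)^{-1}$. These weights annihilate polynomials of degree at most two in $m^2$.

The function $G_*=\sum_jc_jG(m_j)$ is the kernel of $\prod_j(P+m_j^2)^{-1}$. This operator has order $-8$, so $G_*$ is twice continuously differentiable. Its proper-time weight $\sum_jc_je^{-m_j^2s}$ is $O(s^3)$, so two derivatives and the coincidence limit may be taken under the integral.

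Separation of variables gives

$$G=\frac1{16\pi^2B_+^2}\sum_{n,l}e^{in(\chi-\chi')}(2l+1)P_l(\cos\vartheta)\,\varphi^{\rm reg}_{nl}(x_<)\,\varphi_{nl}(x_>). \tag{27}$$

Here $\vartheta$ is the angular separation, and $\varphi^{\rm reg}_{nl}\sim x^{|n|/2}$ is the regular solution. The normalization is $D(\varphi\,\varphi^{\rm reg\,\prime}-\varphi'\varphi^{\rm reg})=1$, which agrees with (22).

Place $p'$ on the horizon. Only $n=0$ contributes to $G$, and only $n=\pm1$ to $\nabla_{i'}G$. The terms of (22) that do not contain $\mathcal M_n$ are at most linear in $m^2$, and they cancel in $G_*$. Now let $p$ approach the horizon, using the Cartesian coordinates $2B_+\sqrt x\,(\cos\chi,\sin\chi)$ and equation (21). The restrictions of $G_*$, $\nabla_i\nabla^iG_*$ and $\nabla_i\nabla^{i'}G_*$ to the sphere have the Legendre coefficients

$$\frac{2l+1}{16\pi^2}\sum_jc_j\,\frac{\mathcal M_0}{B_+^2},\qquad \frac{2l+1}{16\pi^2}\sum_jc_j\,\frac{E\mathcal M_0}{B_+^4},\qquad \frac{2l+1}{16\pi^2}\sum_jc_j\,\frac{\mathcal M_1}{B_+^4}.$$

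By (C3), the large-$l$ expansions of $\mathcal M_0$, $E\mathcal M_0$ and $\mathcal M_1$ are at most quadratic in $\mu^2$, up to remainders $O(l^{-4})$. The three Legendre series therefore converge absolutely, and we may put $\vartheta=0$.

The subtracted powers of $s$ contribute through

$$\int_0^\infty\sum_jc_je^{-m_j^2s}s^{-k-1}ds=-\frac1{k!}\sum_jc_j(-m_j^2)^k\ln m_j^2\qquad(k=0,1,2).$$

Consequently, for some polynomial $\Pi_1$, the function $\mathcal A-\mathrm S[\mathcal M_0]-\Pi_1(\mu^2)L$ has vanishing third divided differences in $\mu^2$. It is thus a polynomial $\Pi_2$:

$$\mathcal A=\mathrm S[\mathcal M_0]+\Pi_1(\mu^2)L+\Pi_2(\mu^2). \tag{28}$$

The same argument applies to $\mathcal B$ with $E\mathcal M_0$, and to $\mathcal C$ with $\mathcal M_1$.

**The local terms.** The left side of (28) vanishes as $\mu\to\infty$. Hence $\Pi_1L+\Pi_2$ is minus the nondecaying part of the sum. These parts are evaluated in Appendix C, and the result is (25).

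### D. Arbitrary $a$: the extremal limit and minimal coupling

For $a>0$ the extremal limit sends both $\varepsilon$ and $\mu$ to zero. The sums in (25) are continuous in $(\varepsilon,\mu)$ on $[0,1]\times[0,\infty)$, as shown in Appendix B. Also $z=(1-\varepsilon)/(1+a^2)$ and $\varepsilon L\to0$. Equation (24) therefore gives the following result.

*For every $a>0$, $\xi>\xi_c$ and $m>0$, the horizon values in the extremal limit are*

$$\begin{aligned}
16\pi^2B_+^4\langle T_t^t\rangle&=\frac{a^2\,\xi(3\xi-1)}{3(1+a^2)^2}\,\ln\frac1{m^2B_+^2}+c_t+o(1),\\
16\pi^2B_+^4\langle T_\theta^\theta\rangle&=\frac{2a^2}{(1+a^2)^2}\Big(\eta^2+\frac1{72}\Big)\ln\frac1{m^2B_+^2}+c_\theta+o(1).
\end{aligned} \tag{29}$$

*The constants $c_t$ and $c_\theta$ depend only on $a$ and $\xi$. They are the right sides of (24) at $\varepsilon=\mu=0$, with the terms containing $L$ omitted. For the massless field (29) holds with $m_0$ in place of $m$.*

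The coefficient of the logarithm in the second line is strictly positive, so no curvature coupling removes the divergence. The logarithms in (29) came from the mode sums. They agree with (20), which was obtained independently by varying the action.

For $\xi=0$, equation (24) reduces to $\langle T_t^t\rangle=-\mathcal B/(32\pi^2B_+^4)$. At $\mu=0$ the $n=0$ equation is Legendre's equation, and $\mathcal M_0=-2\psi(l+1)$, where $\psi$ is the digamma function. Summation by parts gives

$$\sum_{l<\Lambda}(2l+1)\,l(l+1)\,\psi(l+1)=\tfrac12\Lambda^2(\Lambda^2-1)\psi(\Lambda)-\tfrac18(\Lambda+1)\Lambda(\Lambda-1)(\Lambda-2).$$

The constant term is $1/24+1/240$, so $\mathrm S[E\mathcal M_0]=-11/120$ at $\mu=0$. For $\mu\le1$ this sum changes by $O(\mu^2)$, uniformly in the charge (Appendix B). Substitution in (25) yields

$$\langle T_t^t\rangle=\frac{12-20z+(9+12a^2)z^2-30z\mu^2\ln\mu^2+O(\mu^2)}{2880\pi^2B_+^4}. \tag{30}$$

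For the massless field this is an exact closed form, valid for all $a$ and $Q$ and independent of $m_0$. Its numerator equals $1+2u+9u^2+6v>0$, so the energy density $-\langle T_t^t\rangle$ is always negative. For $a>0$ and any fixed mass, the extremal limit is

$$B_+^4\langle T_t^t\rangle\longrightarrow\frac{1+16a^2+12a^4}{2880\pi^2(1+a^2)^2}. \tag{31}$$

At large $\mu$ the same sum gives (Appendix C)

$$\langle T_t^t\rangle=\frac{\mathcal P_1}{10080\pi^2m^2B_+^6}-\frac{\mathcal P_2}{151200\pi^2m^4B_+^8}+O\big(m^{-6}B_+^{-10}\big), \tag{32}$$

$$\begin{aligned}
\mathcal P_1={}&28-92z+(120+84a^2)z^2-(51+77a^2+27a^4)z^3,\\
\mathcal P_2={}&882-4904z+(10260+5508a^2)z^2-(9248+11328a^2+3240a^4)z^3\\
&+(3021+5934a^2+3660a^4+720a^6)z^4.
\end{aligned}$$

Several known results serve as checks:

- For $a=1$, the first term of (32) is the horizon value of the minimally coupled tensor of [15].
- For $a=0$, the second term agrees with Eqs. (39) and (40) of [5].
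- For $a=0$, $\mu=0$ and $z\to1$, (30) gives the extremal Reissner–Nordström value $1/(2880\pi^2M^4)$ [19].
- For $\mu=\xi=0$ one finds $\mathrm S[\mathcal M_0]=1/6$. Then $\langle\phi^2\rangle=\langle\Phi\rangle=u/(48\pi^2B_+^2)$, which is Shiraishi's result [13].

### E. Dilatonic black hole $a=1$

Here $B_+^2=4M^2-2Q^2$ and $\xi_c=-1/2$. In the extremal limit $u$, $v$ and $z$ tend to $1/2$. The geometry at $\varepsilon=0$ is the linear dilaton black hole, whose scalar modes are hypergeometric [20]. At $\varepsilon=\mu=0$ the potential is

$$V=l(l+1)+\frac{n^2}2+\Big(\frac\xi2-\frac{n^2}4\Big)X.$$

Put $\nu=l+\frac12$, $\sigma=\sqrt{\xi/2}$ and $\omega_n=\sqrt{\nu^2+n^2/4+\xi/2}$. Then (B1) gives

$$\begin{aligned}
\mathcal M_0&=-\psi\big(\tfrac12+\omega_0+\sigma\big)-\psi\big(\tfrac12+\omega_0-\sigma\big),\\
\mathcal M_1&=\big(\nu^2+\tfrac14\big)\big\{\psi(1+\omega_1+\sigma)+\psi(1+\omega_1-\sigma)\big\}-\omega_1.
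\end{aligned} \tag{33}$$

Both constants in (29) are now explicit for every coupling:

$$\begin{aligned}
c_t&=\mathrm S\Big[\Big(\big(\xi-\tfrac12\big)l(l+1)-\tfrac\xi2\Big)\mathcal M_0+\xi\mathcal M_1\Big]-\frac{\xi}{24}-\frac1{180},\\
c_\theta&=\mathrm S\Big[2\xi\nu^2\mathcal M_0+\big(2\xi-\tfrac12\big)\mathcal M_1\Big]-\frac\xi8+\frac{11}{240}.
\end{aligned} \tag{34}$$

In particular $c_t=29/720$ for minimal coupling.

Away from the horizon, consider the region $r_+-r_-\ll r-r_+\ll r_+$. There $X\to1$, $\zeta\to1/2$ and $\mathcal K\to0$, while $\ell^2\simeq B^2\simeq r_+(r-r_+)$. If also $mB\ll1$, equations (15) and (19) give

$$\langle T_a^b\rangle=\frac{\ln(m^2B^2)}{16\pi^2B^4}\Big\{\frac1{180}\,\mathrm{diag}[1,1,-1,-1]+\frac{\eta^2}{16}\,\mathrm{diag}[1,13,-7,-7]+o(1)\Big\}. \tag{35}$$

The estimate is uniform in the charge, so it also covers the case in which the extremal limit is taken before $r\to r_+$. The approximate tensor of [15] grows there as $(r-r_+)^{-3}$. The exact tensor grows only as $(r-r_+)^{-2}|\ln(r-r_+)|$.

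## IV. Concluding remarks

The behaviour of the exact tensor is governed by $m\ell$. For $m\ell\gg1$ the Schwinger–DeWitt expansion holds to all orders. For $m\ell\ll1$ the field no longer decouples, and its mass enters the leading term only through a logarithm. When $a>0$, the horizon passes into the second regime as extremality is approached, whatever the mass.

A finite change in the renormalized couplings of the quadratic curvature terms shifts the horizon components by multiples of $v/B_+^4$. Such a change affects $c_t$, $c_\theta$, (30) and (31), which refer to the prescription (12). It cannot remove the logarithmic divergence in (29).

Some questions remain open. Off the horizon and for $m\ell\le1$, we have determined the tensor only up to the remainder in (15). At intermediate $\mu$ the sums (25) are exact, but we have not reduced them to known functions. We have also not treated the borderline coupling $\xi=\xi_c$ or the back reaction on the metric.

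## APPENDIX

### A. Heat kernel estimates

We take $\ell(p)=1$. The metric is uniformly controlled in $\mathcal U$, so interior elliptic estimates and Sobolev embedding give

$$|\nabla^jh(p)|\le C\sum_{k=0}^3\|P^kh\|_{L^2(\mathcal U)}\qquad(j\le2). \tag{A1}$$

The same control of the metric bounds each $\tau^{(k)}$.

**Short times.** Let $H$ be the DeWitt series for $K$, truncated at a high order. Cut it off in its first argument to a geodesic ball about $p$ inside $\mathcal U$, and keep its second argument in a smaller ball. The radii can be chosen independently of the parameters.

If the order is high enough, $\mathcal R=(\partial_s+P)H$ is bounded by $Cs^N$ for $s\le1$, together with any prescribed number of derivatives. Duhamel's formula reads

$$H-K=\int_0^se^{-(s-s')P}\mathcal R(s')\,ds'.$$

Since $P\ge0$, the semigroup is a contraction, and it commutes with $P$. Differentiate in the second argument and apply (A1) in the first. The derivatives of $H-K$ that enter (10) are then bounded by $Cs^N$, which proves (16).

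**Long times.** Let $U_j$ be a component of $\nabla^jK(\frac12;p,\cdot)$, with $j\le2$. Then $\langle U_j,f\rangle$ is a component of $\nabla^jh(p)$, where $h=e^{-P/2}f$. In (A1), bound the term $k=0$ by (9) and the other terms by the spectral theorem. This gives $|\langle U_j,f\rangle|\le C\|P^{1/2}f\|$, that is, $\|P^{-1/2}U_j\|\le C$.

For $s\ge1$, $t(s)$ is a combination with bounded coefficients of the numbers $\langle U_i,e^{-(s-1)P}U_j\rangle$. By the Cauchy–Schwarz inequality,

$$\int_1^\infty\big|\langle U_i,e^{-(s-1)P}U_j\rangle\big|\,ds\le\|P^{-1/2}U_i\|\,\|P^{-1/2}U_j\|\le C.$$

This proves (17).

### B. The functions $\mathcal M_0$ and $\mathcal M_1$

**Existence and continuity.** By Hardy's inequality, the radial operator in (21) has a positive lower bound on $L^2(dx)$, uniformly for $\varepsilon\in[0,1]$ and $\mu\ge0$. In the variable $y$ it is equivalent to a Schrödinger operator whose potential is bounded below at infinity, so infinity is in the limit-point case. Up to scale there is therefore exactly one solution $\varphi$ that is square integrable there. It cannot be regular at $x=0$, for it would then be a zero mode. Hence it can be normalized as in (22).

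Let $h$ be a cutoff that vanishes for $x\le1/2$ and equals one for $x\ge1$. The quadratic form of the radial operator on $h\varphi$ equals $\int Dh'^2\varphi^2dx$. Therefore $\int_1^\infty\varphi^2\le C\int_{1/2}^1\varphi^2$.

Along a convergent sequence of parameters, normalize the last integral to one. Every subsequential limit is a nonzero solution of the limiting equation, square integrable at infinity. By uniqueness, each $\mathcal M_n(l)$ is continuous in $(\varepsilon,\mu)$.

**A solvable potential.** Suppose $V=c+gX$ with constants $c$ and $g$. Put $\omega=\sqrt{c+g+1/4}$, $\sigma=\sqrt{g+n^2/4}$ and $\alpha=\omega+(n+1)/2$. Then

$$\varphi\propto X^{n/2}(1-X)^{\omega+1/2}\,{}_2F_1(\alpha+\sigma,\alpha-\sigma;1+2\omega;1-X).$$

The logarithmic connection formulas for ${}_2F_1$ give

$$\mathcal M_0=-\psi(\alpha+\sigma)-\psi(\alpha-\sigma),\qquad \mathcal M_1=c\big\{\psi(\alpha+\sigma)+\psi(\alpha-\sigma)\big\}-\omega. \tag{B1}$$

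**Expansion for large $E$.** We adapt the hypervirial–Hellmann–Feynman method [21]. For $n=0,1$ write

$$V=c\,(1+\theta_1x+\theta_2x^2+\dots),\qquad c=E+n^2u.$$

For large $c$ we have $V\ge c/2$, and each derivative of $V$ is bounded by $Cc(1+x)^2$. These bounds are uniform in $\varepsilon$, $\mu$ and $l$. They also hold for the potentials $V_\lambda=c+\lambda(V-c)$, $0\le\lambda\le1$.

Let $\bar\varphi$ be the solution for the constant potential $c/2$. The Wronskian $D(\varphi'\bar\varphi-\varphi\bar\varphi')$ increases to zero, so $0<\varphi\le\bar\varphi$. For $n=0$,

$$\bar\varphi=2Q_{\omega-1/2}(\cosh y)\le2K_0(\omega y),\qquad \omega^2=\frac c2+\frac14,$$

where $Q$ and $K_0$ are the Legendre and Macdonald functions. For $n=1$, $\bar\varphi$ is $-\sqrt D$ times the $x$-derivative of this solution, and its moments follow by integration by parts. In both cases

$$I_j=\int_0^\infty x^j\varphi^2dx=O(c^{\,n-j-1})\qquad(j\ge n). \tag{B2}$$

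Put $W=n^2/4+DV$, with Taylor coefficients $W_k$. The function $Y=\varphi^2$ obeys $(D(DY')')'=4WY'+2W'Y$. Multiplying by $x^j$, $j\ge n$, and integrating by parts, we obtain

$$\sum_{k\ge1}(2k+4j)W_kI_{j+k-1}=2\delta_{jn}+j(j^2-n^2)I_{j-1}+j(j+1)\big\{(2j+1)I_j+(j+2)I_{j+1}\big\}. \tag{B3}$$

The term $2\delta_{jn}$ comes from $x=0$, and the term with $I_{j-1}$ is absent for $j=n$. The sum is understood as a finite Taylor expansion, whose remainder is controlled by (B2).

The quantities $i_j=c^{\,j+1-n}I_j$ are bounded, and (B3) takes the form

$$(4j+2)\,i_j=2\delta_{jn}+j(j^2-n^2)\,i_{j-1}+O(1/c).$$

The $O(1/c)$ terms are linear in the $i_k$, with coefficients polynomial in $1/c$ and the $\theta_k$. Induction on the order, and then on $j$, determines every moment to all orders with a uniform remainder. For $n=0$ the leading values of $i_0,\dots,i_4$ are $1,\frac16,\frac2{15},\frac9{35},\frac{32}{35}$. For $n=1$,

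$$i_1=\frac13+\frac{1-4\theta_1}{15c}+O(c^{-2}),\qquad i_2=\frac15+O(c^{-1}).$$

The Wronskian identity for two potentials gives

$$\frac{d}{d\lambda}\mathcal M_n[V_\lambda]=-\int_0^\infty(V-c)\,\varphi_\lambda^2\,dx.$$

We insert the moments and integrate from $\lambda=0$, where (B1) applies with $g=0$. The result is

$$\begin{aligned}
\mathcal M_0={}&-\ln c-\frac1c\Big(\frac13+\frac{\theta_1}6\Big)+\frac1{c^2}\Big(\frac1{15}+\frac{\theta_1}{15}+\frac{7\theta_1^2}{60}-\frac{2\theta_2}{15}\Big)\\
&+\frac1{c^3}\Big(-\frac8{315}-\frac{4\theta_1}{105}+\frac{\theta_1^2}{105}-\frac{31\theta_1^3}{126}-\frac{4\theta_2}{105}+\frac{52\theta_1\theta_2}{105}-\frac{9\theta_3}{35}\Big)\\
&+\frac1{c^4}\Big(\frac2{105}+\frac{4\theta_1}{105}+\frac{3\theta_1^2}{35}-\frac{53\theta_1^3}{105}+\frac{127\theta_1^4}{120}-\frac{8\theta_2}{105}+\frac{16\theta_1\theta_2}{15}\\
&\qquad\quad-\frac{314\theta_1^2\theta_2}{105}+\frac{88\theta_2^2}{105}-\frac{4\theta_3}7+2\theta_1\theta_3-\frac{32\theta_4}{35}\Big)+O(c^{-5}),
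\end{aligned} \tag{B4}$$

$$\mathcal M_1=c\ln c-\frac16-\frac{\theta_1}3-\frac{1+\theta_1-2\theta_1^2+3\theta_2}{15c}+O(c^{-2}). \tag{B5}$$

Each $\mathcal M_n(l)$ is continuous and the remainders are uniform. By dominated convergence, the sums in (25) are continuous in $(\varepsilon,\mu)$.

**The error term in (30).** Let $\xi=0$ and $\mu\le1$. The Wronskian identity gives $\partial\mathcal M_0/\partial\mu^2=-\int w\varphi^2dx$. For $l\ge1$ its modulus is at most $4\int(1+x)^2Q_l(1+2x)^2dx$, which is finite. By (B3) it also has a large-$l$ expansion with a uniform remainder. The terms $l\ge1$ of $\mathrm S[E\mathcal M_0]$ therefore change in total by $O(\mu^2)$. The term $l=0$ is $\mu^2\mathcal M_0(0)$, and $\mathcal M_0(0)$ is bounded by continuity.

### C. The sums at large $\mu$

We use the midpoint Euler–Maclaurin formula

$$\sum_{l<\Lambda}h\big(l+\tfrac12\big)\sim\int_0^\Lambda h\,d\nu+\Big[-\frac{h'}{24}+\frac{7h'''}{5760}-\dots\Big]_0^\Lambda.$$

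With $E=\nu^2+\mu^2-\frac14$ it gives $\mathrm S[1]=0$ and

$$\begin{aligned}
\mathrm S[E\ln E]&=\mu^4\Big(\frac34-\frac L2\Big)+\mu^2\Big(\frac L3-\frac12\Big)-\frac L{15}+\frac{29}{360}+\frac4{315\mu^2}+\frac1{315\mu^4}+O(\mu^{-6}),\\
\mathrm S[\ln E]&=\mu^2(1-L)+\frac L3-\frac16+O(\mu^{-2}),
\end{aligned} \tag{C1}$$

$$\mathrm S[E^{-k}]=\mu^{2-2k}\Big(\frac1{k-1}+\frac1{3\mu^2}+\frac k{15\mu^4}+\frac{4k(k+1)}{315\mu^6}+O(\mu^{-8})\Big). \tag{C2}$$

For $k=1$, the term $1/(k-1)$ is replaced by $-L$.

We have $\rho=vx+O(x^2)$, and the Taylor coefficients of $w$ are

$$w_1=2u,\qquad w_2=u^2-\frac v2,\qquad w_3=\frac23a^2(1-a^2)z^3,\qquad w_4=-w_3+\frac16a^2(1-a^2)(1+3a^2)z^4.$$

Hence $V'(0)=2u\mu^2+\xi v+n^2(6u^2-4u-v)/4$ and $V''(0)/2=w_2\mu^2+O(1)$. Up to uniform remainders $O(E^{-2})$, equations (B4) and (B5) become

$$\begin{aligned}
\mathcal M_0&\simeq-\ln E-\frac1{3E}-\frac{u\mu^2}{3E^2},\\
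E\mathcal M_0&\simeq-E\ln E-\frac13-\frac{u\mu^2}{3E}+\frac{2-5\xi v}{30E}+\frac{(2u-2u^2+v)\mu^2}{15E^2}+\frac{7u^2\mu^4}{15E^3},\\
\mathcal M_1&\simeq(E+u)\ln E+u-\frac16-\frac{2u\mu^2}{3E}+\frac1E\Big(\frac u3-\frac1{15}+\frac{(1-4\xi)v}{12}\Big)\\
&\quad+\frac{(14u^2-4u+3v)\mu^2}{30E^2}+\frac{8u^2\mu^4}{15E^3}.
\end{aligned} \tag{C3}$$

The remainders contribute $O(\mu^{-2})$ to the sums. Applying (C1) and (C2) to the displayed terms, and reversing the sign of the nondecaying part, gives the local terms in (25).

For $\xi=0$ and $n=0$ one has $\theta_j=w_j\mu^2/E$. Summing all of (B4) in the same way gives $\mathcal B=b_1\mu^{-2}+b_2\mu^{-4}+O(\mu^{-6})$, where

$$2520\,b_1=-40-20w_1+106w_1^2-155w_1^3-160w_2+416w_1w_2-324w_3,$$

$$\begin{aligned}
4725\,b_2={}&11+22w_1+\tfrac{453}2w_1^2-\tfrac{1729}2w_1^3+\tfrac{13335}{16}w_1^4-(264-2040w_1+2826w_1^2)w_2\\
&+990w_2^2-\big(1305-\tfrac{4725}2w_1\big)w_3-1440w_4.
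\end{aligned}$$

Substituting the $w_j$ yields (32).

## References

1. B. S. DeWitt, *Dynamical Theory of Groups and Fields* (Gordon and Breach, New York, 1965).
2. V. P. Frolov and A. I. Zel'nikov, Phys. Lett. B **115**, 372 (1982); Phys. Rev. D **29**, 1057 (1984).
3. P. R. Anderson, W. A. Hiscock and D. A. Samuel, Phys. Rev. D **51**, 4337 (1995).
4. J. Matyjasek and D. Tryniecki, arXiv:0901.2746.
5. J. Matyjasek, D. Tryniecki and K. Zwierzchowska, arXiv:1005.1427.
6. P. Taylor, C. Breen and A. Ottewill, arXiv:2201.05174; J. Arrechea, C. Breen, A. Ottewill and P. Taylor, arXiv:2307.10307.
7. P. Candelas, Phys. Rev. D **21**, 2185 (1980).
8. A. C. Ottewill and P. Taylor, arXiv:1010.3943.
9. C. Breen and A. C. Ottewill, arXiv:1111.3298.
10. A. Tomimatsu and H. Koyama, arXiv:gr-qc/0002020.
11. G. W. Gibbons and K. Maeda, Nucl. Phys. B **298**, 741 (1988).
12. D. Garfinkle, G. T. Horowitz and A. Strominger, Phys. Rev. D **43**, 3140 (1991).
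13. K. Shiraishi, Mod. Phys. Lett. A **7**, 3569 (1992), arXiv:1312.4115.
14. D. J. Loranz and W. A. Hiscock, arXiv:gr-qc/9607048.
15. J. Matyjasek, *Quantized massive scalar fields in the spacetime of a charged dilatonic black hole*, arXiv:gr-qc/0210070.
16. K. C. K. Chan, J. H. Horne and R. B. Mann, Nucl. Phys. B **447**, 441 (1995).
17. R. M. Wald, Commun. Math. Phys. **70**, 221 (1979); V. Moretti, arXiv:gr-qc/9809006; T.-P. Hack and V. Moretti, arXiv:1202.5107.
18. W. Pauli and F. Villars, Rev. Mod. Phys. **21**, 434 (1949); C. Bernard and A. Duncan, Ann. Phys. (N.Y.) **107**, 201 (1977).
19. P. R. Anderson, W. A. Hiscock and D. J. Loranz, Phys. Rev. Lett. **74**, 4365 (1995).
20. G. Clément, D. Gal'tsov and C. Leygnac, Phys. Rev. D **67**, 024012 (2003).
21. R. J. Swenson and S. H. Danforth, J. Chem. Phys. **57**, 1734 (1972).
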